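\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[itemize]{label=$\triangleright$,itemsep=2pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rules}{\mathcal{R}}
\newcommand{\eqs}{\mathcal{E}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\Vars}[1]{\mathit{Var}(#1)}
\newcommand{\ar}{\mathit{ar}}
\newcommand{\rw}{\to_{\rules}}
\newcommand{\Tb}{T_\bullet}
\newcommand{\gmul}{\succ_{\mathit{mul}}}
\newcommand{\geqmul}{\succeq_{\mathit{mul}}}
\newcommand{\ec}[5]{(#1\,;\ #2 \approx #3\,;\ #4)\ [#5]}
\newcommand{\bc}[3]{\sim^{#1}_{#2,#3}}
\newcommand{\hdelete}{($\hs$-Delete)}

\title{A Short Soundness Proof for Bounded Rewriting Induction}
\author{Claude}
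\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bounded Rewriting Induction (Bounded RI), due to Hagens and Kop, is a calculus for proving inductive theorems of higher-order constrained rewrite systems. Its soundness was established by showing that every proof goal stays below its own bounding terms, and then removing goals and induction hypotheses from conversions in nested inductions.

We give a proof that needs neither stage. It follows a false ground equation through the derivation, and compares it with one fixed pair of terms. The argument also yields the strongest form of the soundness theorem, with bounded conversions, unfinished derivations and additional rules. Moreover, it shows that the boundedness conditions of two deduction rules are redundant.
\end{abstract}

\section{Introduction}

Rewriting Induction (RI) shows that all ground instances of an equation are convertible, by an induction that stays implicit in the deduction rules. The method goes back to Reddy~\cite{Red90}, and has since been adapted to non-orientable equations~\cite{Aot06}, to logical constraints~\cite{FKN17} and to higher-order constrained systems~\cite{HK24}. For the last setting, Hagens and Kop~\cite{HK26} designed \emph{Bounded RI}. Here each proof goal carries two \emph{bounding terms}, and an induction hypothesis may be used in either direction so long as the instance lies below them. Their main theorem states that this calculus is sound. Their later work on templates~\cite{HK26b} builds on this result.

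\paragraph{Why another proof?}
The only proof of the theorem that we know of is the original one~\cite[Section~4]{HK26}, which rests on thirteen lemmas. A first pass over the deduction rules shows that every goal remains \emph{bounded}: its sides lie below its bounding terms. A second pass turns deduction steps into conversions that mix rewrite rules, hypotheses and later goals. These conversions are then transformed by a backward induction over the derivation, with a new well-founded induction for every hypothesis.

\paragraph{Goals}
We aim to obtain the same conclusions from one pass over the rules and one appeal to well-foundedness. Our main observation is that the sides of a goal never have to be compared with its bounding terms. It is enough that, in one false ground instance, the left side and the left bound both lie below a fixed $p$, while the right side and the right bound both lie below a fixed $q$. If $(p,q)$ is chosen minimal, then no deduction rule can get rid of all such instances, so the derivation cannot finish.

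\paragraph{Minimal counterexamples}
Showing that a minimal counterexample survives every step is a classical method in implicit induction; see Bachmair~\cite{Bac88}, Bouhoula and Rusinowitch~\cite{BR95} and Stratulat~\cite{Str01}. Closest to our argument are the frameworks of Wirth and Becker~\cite{WB95} and Wirth~\cite{Wir04}, whose goals carry explicit weights that resemble bounding terms. The method is theirs. What we add is a notion of counterexample for Bounded RI that makes the boundedness invariant unnecessary.

\paragraph{Paper setup and contributions}
Sections~\ref{sec:prelim} and~\ref{sec:RI} give the definitions from~\cite{HK26} and state the theorem. Remark~\ref{rem:fresh} spells out a convention on fresh variables that is implicit in~\cite{HK26}, and without which the theorem is false. The rest is organized as follows.
\begin{itemize}
\item In Sections~\ref{sec:mul}--\ref{sec:sound} we prove soundness~\cite[Theorem~3.6]{HK26}, without relying on any cited result.
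\item In Section~\ref{sec:bounded} we derive the two stronger forms~\cite[Theorems~4.18 and~4.21]{HK26} from the same lemmas.
\item In Section~\ref{sec:compare} we compare the two proofs, and discuss which ordering requirements can be dropped from the calculus.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Logically Constrained Simply-typed Term Rewriting Systems}

We summarize the parts of the LCSTRS formalism~\cite{GK24,HK26} that we need.

\paragraph{Terms and constraints}
Terms are built by well-typed application from simply-typed variables and function symbols. A term is \emph{ground} if it has no variables. A \emph{context} $C$ is a term with one hole, which may be at the head of an application. We write $s \rhd t$ if $s = C[t]$ and $s \neq t$.

Some sorts and symbols belong to a \emph{theory} and have a fixed interpretation. The theory symbols of base type are the \emph{values}. A \emph{constraint} is a boolean term made of theory symbols and variables of theory sorts. A substitution $\gamma$ \emph{respects} a constraint $\varphi$ if it maps $\Vars{\varphi}$ to values and $\varphi\gamma$ evaluates to true.

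\paragraph{Rules and reduction}
In a rule $\ell \to r\ [\varphi]$, the two sides have the same type, $\Vars{r} \subseteq \Vars{\ell} \cup \Vars{\varphi}$, and $\ell = \mathsf{f}\ \ell_1 \cdots \ell_k$ for a symbol $\mathsf{f}$ that is not a value. The number $k = \ar(\mathsf{f})$ depends only on $\mathsf{f}$, and $\ar(\mathsf{f}) = \infty$ if $\mathsf{f}$ has no rules. We let $\rules$ denote all rules of the LCSTRS, \emph{including} the calculation rules that evaluate theory symbols. Then $C[\ell\gamma] \rw C[r\gamma]$ whenever $\ell \to r\ [\varphi] \in \rules$ and $\gamma$ respects $\varphi$. Hence values are normal forms, and reducts of ground terms are ground.

\subsection{Rewriting induction prerequisites}

\paragraph{Equations and inductive theorems}
An \emph{equation} $s \approx t\ [\psi]$ consists of two terms of the same type and a constraint. We say that $\gamma$ \emph{grounds} it if $\gamma$ respects $\psi$ and maps all variables of the equation to ground terms. The pair $(s\gamma,t\gamma)$ is then an \emph{instance}. Instances of rules are defined likewise, so in this paper instances are always ground. An equation is an \emph{inductive theorem} if $u \leftrightarrow_\rules^* v$ for all its instances $(u,v)$.

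A \emph{congruence} is an equivalence relation on ground terms that relates only terms of equal type and is closed under ground contexts. The main example is $\leftrightarrow_\rules^*$.

\paragraph{Quasi-reductivity}
A term is a \emph{semi-constructor term} if $n < \ar(\mathsf{f})$ for each of its subterms $\mathsf{f}\ s_1 \cdots s_n$. A \emph{gsc substitution} maps all variables in its domain to ground semi-constructor terms. The system $\rules$ is \emph{quasi-reductive} if all ground normal forms are semi-constructor terms, and \emph{weakly normalizing} if each term has a normal form.

\section{Rewriting Induction}\label{sec:RI}

\begin{defi}[Bounding pair]
An \emph{ordering pair} consists of a well-founded strict order $\succ$ and a quasi-order $\succeq$ containing it, such that each of $a \succ b \succeq c$ and $a \succeq b \succ c$ implies $a \succ c$. A \emph{bounding pair} is an ordering pair on ground terms in which $\succeq$ contains $\rw$ and $\rhd$.

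Let $\Tb$ consist of the ground terms and a new element $\bullet$, which substitutions leave unchanged. Placing $\bullet$ strictly above all terms gives an ordering pair on $\Tb$. We write $s \succ t\ [\psi]$ if $s\gamma \succ t\gamma$ whenever $\gamma$ respects $\psi$ and $s\gamma, t\gamma \in \Tb$, and similarly for $\succeq$.
\end{defi}

\begin{defi}[Equation context]
An \emph{equation context} $e = \ec{\varsigma}{s}{t}{\tau}{\psi}$ is an equation together with two \emph{bounding terms} $\varsigma,\tau$, each a term or $\bullet$. It is \emph{bounded} if $\varsigma \succeq s\ [\psi]$ and $\tau \succeq t\ [\psi]$. If $\gamma$ respects $\psi$ and maps all variables of $e$ to ground terms, then $\gamma$ \emph{grounds} $e$, and $e\gamma = (\varsigma\gamma, s\gamma, t\gamma, \tau\gamma)$ is an \emph{instance} of $e$.
\end{defi}

A \emph{proof state} $(\eqs,\hs)$ has a set $\eqs$ of equation contexts (the goals) and a set $\hs$ of equations (the hypotheses). Figure~\ref{fig:rules} defines the steps $(\eqs,\hs) \vdash (\eqs',\hs')$, using three auxiliary notions.
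\begin{itemize}
\item We write $\psi \models^\delta \varphi$ if $\delta$ maps $\Vars{\varphi}$ to values and variables of $\psi$, and $\psi \Rightarrow \varphi\delta$ is valid. In that case, if $\gamma$ respects $\psi$, then the composition $\delta\gamma$ respects $\varphi$.
\item A \emph{cover set} of $s \approx t\ [\psi]$ is a set of pairs $(\delta,\varphi)$, where $\varphi$ is a constraint and $\delta$ maps $\Vars{\psi}$ to variables and values, with the following property. For each gsc substitution $\gamma$ that grounds the equation, there are a pair $(\delta,\varphi)$ in the set and a substitution $\sigma$ that respects $\psi\delta \wedge \varphi$, such that $\delta\sigma$ agrees with $\gamma$ on the domain of $\gamma$.
\item An equation context $e'$ \emph{generalizes} $e$ if, for each instance $e\gamma = (a,u,v,b)$ with $\gamma$ a gsc substitution, $e'$ has an instance $(a',u,v,b')$ with $a \succeq a'$ and $b \succeq b'$.
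\end{itemize}

\begin{figure}[t]
\caption{The deduction rules of Bounded RI, for a bounding pair $(\succ,\succeq)$.}\label{fig:rules}
\smallskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
Every rule except (Postulate) acts on some $e = \ec{\varsigma}{s}{t}{\tau}{\psi} \in \eqs$, and may also be used with left and right exchanged. Only (Induct) changes $\hs$.
\begin{description}[itemsep=3pt]
\item[(Simplify)] If $s = C[\ell\delta]$, where $\ell \to r\ [\varphi] \in \rules$ and $\psi \models^\delta \varphi$, replace $s$ by $C[r\delta]$.
\item[(Case)] Replace $e$ by all $\ec{\varsigma\delta}{s\delta}{t\delta}{\tau\delta}{\psi\delta \wedge \varphi}$, where $(\delta,\varphi)$ ranges over a cover set of $s \approx t\ [\psi]$.
\item[(Delete)] If $s = t$ or $\psi$ is unsatisfiable, remove $e$.
\item[(Context-Var)/(Context-Symb)] If $s = f\ s_1 \cdots s_n$ and $t = f\ t_1 \cdots t_n$ with $n > 0$, where $f$ is a variable or $n < \ar(f)$, replace $e$ by all $\ec{\varsigma}{s_j}{t_j}{\tau}{\psi}$.
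\item[(Induct)] Replace $e$ by $\ec{s}{s}{t}{t}{\psi}$ and add $s \approx t\ [\psi]$ to $\hs$.
\item[(Hypothesis)] Let $s = C[\ell\delta]$, where $\ell \approx r\ [\varphi]$ or $r \approx \ell\ [\varphi]$ is in $\hs$ and $\psi \models^\delta \varphi$. If $\varsigma \succeq C[r\delta]\ [\psi]$, and some $\pi \in \{\varsigma,\tau\}$ has both $\pi \succ \ell\delta\ [\psi]$ and $\pi \succ r\delta\ [\psi]$, replace $s$ by $C[r\delta]$. (See also Remark~\ref{rem:fresh}.)
\item[\hdelete] Let $s = C[\ell\delta]$ and $t = C[r\delta]$, where $\ell \approx r\ [\varphi] \in \hs$ and $\psi \models^\delta \varphi$. If $\varsigma \succ \ell\delta\ [\psi]$ or $\tau \succ r\delta\ [\psi]$, remove $e$.
\item[(Generalize)/(Alter)] Replace $e$ by some $e'$ that generalizes it. For (Alter), $e$ must also generalize $e'$.
\item[(Postulate)] Add any equation context $\ec{\bullet}{s}{t}{\bullet}{\psi}$ to $\eqs$.
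\end{description}
\end{minipage}}
\end{figure}

In~\cite{HK26}, (Generalize) and (Alter) further require $e'$ to be bounded. We omit this condition. That admits more derivations, and so makes the following theorem stronger.

\begin{thm}[Soundness of Bounded RI]\label{thm:sound}
Suppose $\rules$ is weakly normalizing and quasi-reductive. Given a set $\mathcal{A}$ of equations, put $\eqs = \{\ec{\bullet}{s}{t}{\bullet}{\psi} \mid s \approx t\ [\psi] \in \mathcal{A}\}$. If $(\eqs,\emptyset) \vdash^* (\emptyset,\hs)$ for some $\hs$ and some bounding pair, then $\mathcal{A}$ consists of inductive theorems.
\end{thm}

\begin{rem}\label{rem:fresh}
In (Hypothesis), the term $r\delta$ might contain variables that do not occur in $e$. We read the rule as allowing such a variable only if its type has a ground term. The original proof relies on this too, as it treats $r\delta\gamma$ as ground~\cite[Lemma~4.16]{HK26}.

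The convention cannot be dropped. Extend the theory by just a sort $o$ and constructors $\mathsf{yes}, \mathsf{no} :: o$ and $\mathsf{c} :: (o \to o) \to o$, so that no ground term has type $o \to o$. To ``prove'' $\mathsf{yes} \approx \mathsf{no}$, postulate $\mathsf{yes} \approx \mathsf{c}\ F$, apply (Induct) to it, and use it to rewrite the first goal to $\mathsf{c}\ F \approx \mathsf{no}$. Neither goal now has an instance, so (Case) removes both with the empty cover set.
\end{rem}

\section{Proofs}\label{sec:proofs}

From here on, $\rules$ is weakly normalizing and quasi-reductive, and $(\succ,\succeq)$ is a bounding pair. After a standard fact on multisets (Section~\ref{sec:mul}), we show that counterexamples survive every deduction step (Section~\ref{sec:cex}). This gives Theorem~\ref{thm:sound} (Section~\ref{sec:sound}) and its stronger forms (Section~\ref{sec:bounded}).

\subsection{Multiset orderings}\label{sec:mul}

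For pairs over $\Tb$, write $(p,q) \geqmul (u,v)$ if, possibly after exchanging $u$ and $v$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $p \succeq u$ and $q \succeq v$, or
\item one of $p,q$ is strictly above both $u$ and $v$.
\end{enumerate}
Write $(p,q) \gmul (u,v)$ if (ii) holds, or if (i) holds with $\succ$ in at least one place. This is the usual multiset extension~\cite{DM79,TAN12} for two elements. The next lemma is well known.

\begin{lem}\label{lem:mul}
$(\gmul,\geqmul)$ is an ordering pair.
\end{lem}

\begin{proof}
Clearly $\geqmul$ is reflexive and contains $\gmul$. Two comparisons of kind (i) compose to one of kind (i), which is strict if either of them is. If one of the two is of kind (ii), then so is the composite. For well-foundedness, use the ordinal rank $\rho(a) = \sup\{\rho(b)+1 \mid a \succ b\}$. It decreases strictly along $\succ$ and weakly along $\succeq$. Hence the two ranks of a pair, listed with the larger first, decrease lexicographically along $\gmul$.
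\end{proof}

\subsection{Counterexamples}\label{sec:cex}

Fix a congruence $\equiv$ and a sequence of proof states $(\eqs_1,\hs_1),\dots,(\eqs_N,\hs_N)$, in which $\hs_1 = \emptyset$ and the hypotheses change only through (Induct) steps. In particular, $\hs_i \subseteq \hs_N$ for all $i$.

\begin{defi}[Counterexample, safe pair]\label{def:cex}
A pair $(p,q)$ over $\Tb$ \emph{dominates} $(a,u,v,b)$ if
\[
p \succeq a, \qquad p \succeq u, \qquad q \succeq v, \qquad q \succeq b.
\]
A \emph{$(p,q)$-counterexample} of $\eqs_i$ is an instance $(a,u,v,b)$ of a member of $\eqs_i$ that is dominated by $(p,q)$ and has $u \not\equiv v$. The pair $(p,q)$ is \emph{safe} if:
\begin{itemize}
\item[(R)] $u \equiv v$ whenever $u \rw^* v$, and $p \succeq u$ or $q \succeq u$;
\item[(H)] $u \equiv v$ whenever $(u,v)$ is an instance of a member of $\hs_N$ and $(p,q) \gmul (u,v)$.
\end{itemize}
\end{defi}

If $(p,q) \geqmul (p',q')$, then $(p',q')$ inherits each of these two conditions from $(p,q)$. For (R), this is because each of $p',q'$ lies below $p$ or $q$. For (H), it follows from Lemma~\ref{lem:mul}.

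\begin{lem}[Persistence]\label{lem:persist}
Let $(p,q)$ be safe, and let $(\eqs_i,\hs_i) \vdash (\eqs_{i+1},\hs_{i+1})$ by a rule of Figure~\ref{fig:rules}. If $\eqs_i$ has a $(p,q)$-counterexample, then so does $\eqs_{i+1}$.
\end{lem}

\begin{proof}
Let $e\gamma = (a,u,v,b)$ be the counterexample. If $e \in \eqs_{i+1}$ we are done, and this covers (Postulate). So the rule acts on $e$. As safety is symmetric in $p$ and $q$, we may assume that it is oriented as in Figure~\ref{fig:rules}.

We may also assume that $\gamma$ is a gsc substitution. To see this, restrict $\gamma$ to the variables of $e$ and replace each $\gamma(x)$ by one of its normal forms. Values do not change, so $\psi$ is still respected. The terms in $e\gamma$ are replaced by reducts, so $(p,q)$ still dominates. By (R), both $u$ and $v$ stay in their $\equiv$-classes.

For (Simplify), (Hypothesis) and \hdelete, first extend $\gamma$ by ground terms on any new variables (Remark~\ref{rem:fresh}). Put $D = C\gamma$, $\hat\ell = \ell\delta\gamma$ and $\hat r = r\delta\gamma$, so that $u = D[\hat\ell]$. Since $\psi \models^\delta \varphi$, the terms $\hat\ell$ and $\hat r$ are the two sides of an instance of the rule or hypothesis in use. We now consider each deduction rule.
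\begin{description}[itemsep=3pt]
\item[(Simplify)] We have $p \succeq u \rw D[\hat r]$, so $p \succeq D[\hat r]$, and $u \equiv D[\hat r]$ by (R). Take $(a,D[\hat r],v,b)$.
\item[(Case)] As $\gamma$ is gsc, $(a,u,v,b)$ itself is an instance of one of the new goals.
\item[(Delete)] This cannot apply, since $\gamma$ respects $\psi$ and $u \neq v$.
\item[(Context-Var)/(Context-Symb)] As $\equiv$ is a congruence, $s_j\gamma \not\equiv t_j\gamma$ for some $j$. These are subterms of $u$ and $v$ respectively. Take $(a,s_j\gamma,t_j\gamma,b)$.
\item[(Induct)] Take $(u,u,v,v)$.
\item[(Hypothesis)] One of $a,b$, and hence one of $p,q$, is strictly above both $\hat\ell$ and $\hat r$. By (H) we get $\hat\ell \equiv \hat r$, so $u \equiv D[\hat r]$. The remaining side condition gives $p \succeq a \succeq D[\hat r]$. Take $(a,D[\hat r],v,b)$.
\item[\hdelete] We have $p \succeq u \succeq \hat\ell$ and $q \succeq v \succeq \hat r$. The side condition adds $p \succeq a \succ \hat\ell$ or $q \succeq b \succ \hat r$. So $(p,q) \gmul (\hat\ell,\hat r)$, and (H) gives $u = D[\hat\ell] \equiv D[\hat r] = v$. Hence this rule cannot apply either.
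\item[(Generalize)/(Alter)] As $\gamma$ is gsc, the new goal has an instance $(a',u,v,b')$ with $a \succeq a'$ and $b \succeq b'$. Take this instance. \qedhere
\end{description}
\end{proof}

\subsection{Soundness of Bounded Rewriting Induction}\label{sec:sound}

It remains to find a safe pair. This is our only use of well-foundedness.

\begin{lem}[Minimality]\label{lem:min}
Suppose $(p_0,q_0)$ satisfies \textup{(R)} and some $\eqs_i$ has a $(p_0,q_0)$-counterexample. Then some $\eqs_j$ has a $(p,q)$-counterexample, for a safe pair $(p,q)$ with $(p_0,q_0) \geqmul (p,q)$.
\end{lem}

\begin{proof}
Consider all pairs $(p,q)$ with $(p_0,q_0) \geqmul (p,q)$ for which some $\eqs_j$ has a $(p,q)$-counterexample, and choose a $\gmul$-minimal one. It inherits (R). If (H) fails, then some $s \approx t\ [\psi] \in \hs_N$ has an instance $(u,v)$ with $u \not\equiv v$ and $(p,q) \gmul (u,v)$. The (Induct) step that added this hypothesis also created the goal $\ec{s}{s}{t}{t}{\psi}$. Its instance $(u,u,v,v)$ is a $(u,v)$-counterexample, which contradicts minimality.
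\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sound}}]
Take the given derivation, with $\eqs_1 = \eqs$ and $\eqs_N = \emptyset$. Let $\equiv$ be $\leftrightarrow_\rules^*$ on ground terms, so that every pair satisfies (R). Suppose an equation in $\mathcal{A}$ has an instance $(u,v)$ with $u \not\equiv v$. Then $(\bullet,u,v,\bullet)$ is a $(\bullet,\bullet)$-counterexample of $\eqs_1$. By Lemma~\ref{lem:min}, some $\eqs_j$ has a counterexample for a safe pair. By Lemma~\ref{lem:persist}, so do $\eqs_{j+1},\dots,\eqs_N$. But $\eqs_N$ is empty.
\end{proof}

\subsection{Bounded ground convertibility}\label{sec:bounded}

For their results on ground confluence and on disproving equations, Hagens and Kop strengthen soundness in three ways. They bound the conversion (adapting an idea of Aoto and Toyama~\cite{AT16}), allow $\eqs_N \neq \emptyset$, and admit further deduction rules. We reach this version by choosing a different congruence.

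\begin{defi}[Bounded ground convertibility]\label{def:bc}
For $p,q \in \Tb$, let $\bc{p,q}{\hs}{\eqs}$ be the congruence generated by the following pairs $(u,v)$:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item instances of rules in $\rules$ with $p \succeq u$ or $q \succeq u$;
\item instances of members of $\hs$ with $(p,q) \gmul (u,v)$;
\item pairs for which a member of $\eqs$ has an instance $(a,u,v,b)$ with $(p,q) \geqmul (a,b)$.
\end{enumerate}
An equation context is \emph{$\rules/\hs/\eqs$-bounded ground convertible} if $u \bc{a,b}{\hs}{\eqs} v$ for each of its instances $(a,u,v,b)$.
\end{defi}

This congruence is the relation $\leftrightarrow^{\{p,q\}*}_{\rules;\hs;\eqs}$ of~\cite[Definition~4.5]{HK26}. There, clause (A) bounds $v$ as well, which is automatic because $u \rw v$ implies $u \succeq v$.

To accommodate further rules, we call a passage from $(\eqs,\hs)$ to $(\eqs',\hs)$ a \emph{base step} if all members of $\eqs'$ are bounded and all members of $\eqs \setminus \eqs'$ are $\rules/\hs/\eqs'$-bounded ground convertible.

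\begin{thm}\label{thm:strong}
Let $(\eqs_1,\emptyset),\dots,(\eqs_N,\hs_N)$ be a sequence of proof states in which each step follows a rule of Figure~\ref{fig:rules} or is a base step. If $(p_0,q_0)$ dominates an instance $(a_0,u_0,v_0,b_0)$ of a member of some $\eqs_i$, then $u_0 \bc{p_0,q_0}{\emptyset}{\eqs_N} v_0$. In particular, every bounded member of every $\eqs_i$ is $\rules/\emptyset/\eqs_N$-bounded ground convertible.
\end{thm}

\begin{proof}
The last claim is the case $(p_0,q_0) = (a_0,b_0)$ of the first. Let $\equiv$ be $\bc{p_0,q_0}{\emptyset}{\eqs_N}$, and suppose $u_0 \not\equiv v_0$. A reduction that starts below $p_0$ or $q_0$ contracts only redexes below that same element, since $\succeq$ contains $\rw$ and $\rhd$. So $(p_0,q_0)$ satisfies (R), by clause (A).

Call an index $k$ \emph{bad} if $\eqs_k$ has a $(p,q)$-counterexample $(a,u,v,b)$, for some safe pair with $(p_0,q_0) \geqmul (p,q)$. Note that then $(p,q) \geqmul (a,b)$. By Lemma~\ref{lem:min} some index is bad. The index $N$ is not, as clause (C) would give $u \equiv v$. For a contradiction, it therefore suffices to show that if $k < N$ is bad, then so is $k+1$.

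For the rules of Figure~\ref{fig:rules}, this is Lemma~\ref{lem:persist}. For a base step, we may assume that the goal with instance $(a,u,v,b)$ is removed. Then $u \bc{a,b}{\hs_k}{\eqs_{k+1}} v$. As $u \not\equiv v$, some generator $(u',v')$ of this congruence has $u' \not\equiv v'$. It is not of kind (A) or (B), because $(a,b)$ inherits safety. So a member of $\eqs_{k+1}$ has an instance $(a',u',v',b')$ with $(a,b) \geqmul (a',b')$. That member is bounded, so this instance is an $(a',b')$-counterexample. As $(a',b')$ is safe too, and $(p_0,q_0) \geqmul (a',b')$, the index $k+1$ is bad.
\end{proof}

The original statement uses two properties of a deduction rule. Both concern its steps $(\eqs,\hs) \vdash (\eqs',\hs')$ in which all members of $\eqs$ are bounded. \emph{Preserving Bounds} asks that all members of $\eqs'$ be bounded. \emph{Base Soundness} asks that $\hs' = \hs$ and that all members of $\eqs \setminus \eqs'$ be $\rules/\hs/\eqs'$-bounded ground convertible. We recover~\cite[Theorems~4.18 and~4.21]{HK26} as follows.

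\begin{cor}\label{cor:source}
Let $(\eqs_1,\hs_1) \vdash \dots \vdash (\eqs_N,\hs_N)$, where $\hs_1 = \emptyset$ and all members of $\eqs_1$ are bounded.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item If each step uses \textup{(Induct)} or a rule with both Preserving Bounds and Base Soundness, then all members of each $\eqs_i$ are $\rules/\hs_i/\eqs_N$-bounded ground convertible.
\item If each step uses a rule of Figure~\ref{fig:rules} and $\eqs_N = \emptyset$, then all members of $\eqs_1$ are $\rules/\emptyset/\emptyset$-bounded ground convertible.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), every goal is bounded: (Induct) creates a bounded goal, and the other rules preserve bounds by assumption. So all steps other than (Induct) are base steps, and Theorem~\ref{thm:strong} gives the claim, even with $\emptyset$ in place of $\hs_i$. Part (2) is a special case of Theorem~\ref{thm:strong}.
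\end{proof}

\section{Comparison to the original proof}\label{sec:compare}

\paragraph{What is kept}
The cases of Lemma~\ref{lem:persist} use the side conditions of the rules much as~\cite[Lemmas~4.10--4.17]{HK26} do. The step of normalizing $\gamma$ is also taken from there.

\paragraph{No boundedness invariant}
The original proof needs $a \succeq u$ and $b \succeq v$ for the instance at hand. These inequalities cannot simply be carried along with a single instance, because normalizing $\gamma$ lowers $a$ and $u$ independently. They are instead obtained for all instances of all goals, by a separate analysis of the rules~\cite[Lemma~4.2]{HK26}. Domination, in contrast, survives when any of the four components is lowered, and when (Induct) copies the sides into the bounds. Hence bounded equation contexts play no part in our proof of Theorem~\ref{thm:sound}.

\paragraph{No transformation of conversions}
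In~\cite{HK26}, mixed conversions are moved into contexts and under larger bounds (Lemmas~4.7 and~4.8), and are cleared of goals (Lemma~4.19) and of hypotheses (Lemma~4.20), all within a backward induction (Theorem~4.18). The rule (Induct) is the hard case there. Here, Lemma~\ref{lem:min} deals with all hypotheses at once, and (Induct) takes one line. Mixed conversions appear only in Section~\ref{sec:bounded}, where they are part of the statement.

\paragraph{Fewer ordering requirements}
Hagens and Kop~\cite[Section~10]{HK26} sketch a variant, Unbounded RI, that would allow weaker conditions on (Generalize) and (Alter). It puts a new side condition on (Induct) and gives up bounded ground convertibility. Corollary~\ref{cor:source}(2) shows that the boundedness conditions of these two rules can be removed from Bounded RI itself, at neither cost.

\section{Conclusion \& Future Work}

Soundness of Bounded RI follows from two facts: a minimal pair that admits a counterexample is safe, and counterexamples for a safe pair survive every deduction step. Since both hold for an arbitrary congruence, plain and bounded ground convertibility come from the same argument.

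\paragraph{Certification}
Lemma~\ref{lem:persist} inspects a single ground instance per step and builds no conversions. This may make it a convenient basis for a formally verified checker of Bounded RI derivations. We have not carried out such a formalization.

\end{document}
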